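# Serre cyclotomic algebras: exact complexity and finite generation of cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfeifer proved that if $A$ is Serre cyclotomic of order at most $l$, then its Serre functor has polynomial entropy at most $l-1$. If $A$ is moreover a finite-dimensional algebra of finite global dimension, then its trivial extension $TA$ has complexity at most $l$. We prove that both bounds are equalities for the least order, and that this order is at most $\operatorname{gl.dim}A+1$. We extend the complexity bound to infinite global dimension. We then determine, for an arbitrary finite-dimensional algebra $A$, when $TA$ satisfies the finite generation condition (Fg). This gives a characterization of the Serre cyclotomic algebras of Fano type in terms of $TA$.

## 1. Introduction

Let $K$ be an algebraically closed field, let $D=\operatorname{Hom}_K(-,K)$, and let $A$ be a proper dg algebra with $H^*(A)\neq0$. We write $\otimes$ for $\otimes^{\mathbf L}_A$. A bimodule $W\in \mathrm D(A^e)$ is *invertible* if it has a $\otimes$-inverse. It is then perfect on each side, and its tensor powers $W^k$ are defined for all $k\in\mathbb Z$. Put $\omega=DA$ and $\nu=\omega\otimes-$.

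Following Pfeifer [P], an invertible bimodule $M$ is *$(l,m,n)$-cyclotomic*, where $l\ge1$ and $n\ne0$, if there are morphisms $f_1,\dots,f_l\colon A\to M^n[m]$ with
$$\operatorname{Cone}(f_l)\otimes\cdots\otimes\operatorname{Cone}(f_1)=0. \tag{1.1}$$
The algebra $A$ is *$(l,m,n)$-Serre cyclotomic* if $\omega$ is invertible and $\omega^{-1}$ is $(l,m,n)$-cyclotomic. Let $\operatorname{ord}A$ be the least $l$ for which this holds for some $(m,n)$. Thus $\operatorname{ord}A=1$ means that $A$ is fractionally Calabi–Yau. We say that $A$ is *of Fano type* if one can take $n>0$.

For a perfect module $X$, let $\delta_t(A,X)$ be the infimum of $\sum_i e^{j_it}$ over all ways of writing $X$ as a summand of an iterated extension of modules $A[j_i]$. The entropy [DHKK] and the polynomial entropy [FFO] of $\nu$ are
$$h_t(\nu)=\lim_{k\to\infty}\frac{\log\delta_t(A,\omega^k)}k,\qquad h^{\rm pol}(\nu)=\liminf_{k\to\infty}\frac{\log\delta_0(A,\omega^k)-kh_0(\nu)}{\log k}.$$

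Let $\Gamma$ be a finite-dimensional algebra and $S=\Gamma/\operatorname{rad}\Gamma$. The complexity $\operatorname{cx}_\Gamma X$ of a module is the least integer $c\geq 0$, or $\infty$, such that the $d$-th term of its minimal projective resolution has dimension $O(d^{c-1})$. The supremum over all modules is $\operatorname{gl.cx}\Gamma=\operatorname{cx}_\Gamma S$. The algebra $\Gamma$ satisfies **(Fg)** if $\mathrm{HH}^*(\Gamma)$ is noetherian and $\operatorname{Ext}^*_\Gamma(S,S)$ is finitely generated over it. This is the hypothesis underlying the theory of support varieties, and it implies finite complexity [EHSST]. We write $TA=A\ltimes DA$.

### Previous results

* Pfeifer [P] proved that an $(l,m,n)$-Serre cyclotomic dg algebra has $h_t(\nu)=\frac mn t$ and $h^{\rm pol}(\nu)\le l-1$. For finite-dimensional $A$ of finite global dimension, he proved $\operatorname{gl.cx}TA\le l$.
* Chan, Darpö, Iyama and Marczinzik [CDIM] proved that $TA$ is periodic if and only if $A$ is fractionally Calabi–Yau of finite global dimension.
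* Haugland and Sandøy [HS] proved, for $d$-representation infinite $A$, that $TA$ satisfies (Fg) if and only if $A$ is $d$-representation tame. Their proof uses formality of the relevant derived endomorphism algebra.
* Exact values of $h^{\rm pol}(\nu)$ are known for special classes, such as hereditary and higher hereditary algebras [FFO, Han].

### New results

We write $a_k\asymp b_k$ if $a_k/b_k$ eventually lies between two positive constants.

**Theorem A.** *Let $A$ be an $(l,m,n)$-Serre cyclotomic proper dg algebra. Put $r=\operatorname{ord}A$ and $s=m/n$.*

1. *$A$ is $(r,m,n)$-Serre cyclotomic.*
2. *For each $t\in\mathbb R$, as $k\to\pm\infty$,*
$$\dim H^*(\omega^k)\asymp|k|^{r-1},\qquad \delta_t(A,\omega^k)\asymp|k|^{r-1}e^{skt}.$$
*In particular $h^{\rm pol}(\nu)=r-1$.*
3. *The Rouquier dimension of $\operatorname{perf}A$ is at least $r-1$.*

No smoothness is assumed, and the proof applies to every cyclotomic bimodule.

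**Theorem B.** *Let $A$ be a finite-dimensional Serre cyclotomic algebra of any global dimension, and put $r=\operatorname{ord}A$. Then $\operatorname{cx}_{TA}(A)=r$ and*
$$\max(r,\operatorname{gl.cx}A)\le \operatorname{gl.cx}TA\le r+\operatorname{gl.cx}A .$$
*If $A$ has finite global dimension, then*
$$\operatorname{gl.cx}TA=\operatorname{ord}A=h^{\rm pol}(\nu)+1\le\operatorname{gl.dim}A+1 .$$

To treat (Fg), we allow the morphisms in (1.1) to have different degrees. A **Koszul system** for an invertible bimodule $W$ is a finite sequence of morphisms $f_i\colon W^{n_i}[-m_i]\to A$ in $\mathrm D(A^e)$, with all $n_i\ge1$, that satisfies (1.1). For $W=\omega$, the existence of a Koszul system is a noncommutative form of semiampleness of the anticanonical bundle; see Section 6.

**Theorem C.** *Let $A$ be any finite-dimensional algebra. Then $TA$ satisfies (Fg) if and only if $A$ satisfies (Fg) and $\omega$ has a Koszul system.*

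Here (Fg) for $A$ implies that $\omega$ is invertible. It holds automatically when $A$ has finite global dimension.

**Theorem D.** *Let $A$ be a finite-dimensional algebra.*

1. *The following are equivalent.*
   * *(a) $A$ satisfies (Fg) and is Serre cyclotomic of Fano type.*
   * *(b) $TA$ satisfies (Fg), and there is $s\in\mathbb R$ with $h_t(\nu)=st$ for all $t$.*
2. *Suppose that $A$ is connected, of finite global dimension, $(l,m,n)$-Serre cyclotomic with $n<0$, and not fractionally Calabi–Yau. Then every homogeneous element of positive degree in $\mathrm{HH}^*(TA)$ is nilpotent. In particular $TA$ does not satisfy (Fg), and $A$ is not of Fano type.*

So the sign of $n$, which affects neither entropy nor complexity, decides finite generation.

The morphisms in a Koszul system need not commute with each other or with $W$. The main observation, Lemma 2.1, is that they are nevertheless integral over a central subring. For the Serre bimodule, this subring consists exactly of the even classes that lift to $\mathrm{HH}^*(TA)$. Our use of Koszul objects and ghost maps follows Bergh, Iyengar, Krause and Oppermann [BIKO]. Our description of the Hochschild complex of $TA$ follows Cibils, Marcos, Redondo and Solotar [CMRS]. Hochschild cohomology with coefficients in the powers of $\omega$ is also studied by Armenta [Ar].

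## 2. Koszul systems and finite generation

Write $\operatorname{Hom}^j(X,Y)=\operatorname{Hom}(X,Y[j])$ in the relevant derived category, and $\operatorname{Hom}^*=\bigoplus_j\operatorname{Hom}^j$. Tensor products of graded morphisms follow the Koszul sign rule. An object also denotes its identity morphism.

Fix an invertible bimodule $W$. Define the bigraded ring
$$R(W)=\bigoplus_{n\ge0}R_n,\qquad R_n=\operatorname{Hom}^*_{A^e}(W^n,A),\qquad fg=f\otimes g .$$
An element of $\operatorname{Hom}^m(W^n,A)$ is *homogeneous* of *weight* $n$ and *degree* $m$. We identify it with a morphism $W^n[-m]\to A$.

Since $W\otimes-$ and $-\otimes W$ are equivalences, the rule
$$W\otimes f=\sigma(f)\otimes W$$
defines a bigraded ring automorphism $\sigma$ of $R(W)$. Let $Z(W)$ be the subring of $\sigma$-invariant elements of even degree.

**Lemma 2.1.**

1. *$Z(W)$ is central in $R(W)$.*
2. *If $f,g\in R_n$, then $\sigma^n(fg)=fg$.*
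3. *Every homogeneous $f$ of positive weight is integral over a subalgebra of $Z(W)$ generated by finitely many homogeneous elements of positive weight.*

*Proof.* Let $f\in R_n$ and $g\in R_k$ be homogeneous, and put $\varepsilon=(-1)^{\deg f\deg g}$. The interchange law gives
$$f\otimes g=f\circ(W^n\otimes g)=\varepsilon\, g\circ(f\otimes W^k).$$
Substitute $W^n\otimes g=\sigma^n(g)\otimes W^n$ and $f\otimes W^k=W^k\otimes\sigma^{-k}(f)$, and use the interchange law again. This gives
$$fg=\varepsilon\,\sigma^n(g)f=\varepsilon\, g\,\sigma^{-k}(f). \tag{2.1}$$
The first equality proves (1). If $k=n$, then $\sigma^n(fg)=\sigma^n(\varepsilon g\sigma^{-n}(f))=\varepsilon\sigma^n(g)f=fg$, which proves (2).

For (3), let $f$ have weight $n\ge1$. By (2), the element $u_a=\sigma^a(f^2)$ depends only on $a\in\mathbb Z/n$. These elements have even degree, and (2.1) gives $u_au_b=\sigma^{2n}(u_b)u_a=u_bu_a$. Since $\sigma$ permutes them, their elementary symmetric polynomials lie in $Z(W)$. Finally, $f$ is a root of $\prod_a(x^2-u_a)$. ∎

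For $X,Y\in\mathrm D(A)$ put
$$E(X,Y)=E_W(X,Y)=\bigoplus_{k\ge0}E_k(X,Y),\qquad E_k(X,Y)=\operatorname{Hom}_A^*(W^k\otimes X,Y).$$
This is a right $R(W)$-module, with $g\cdot f=g\circ(W^k\otimes f\otimes X)$ for $g\in E_k(X,Y)$. For $z\in Z(W)$ of weight $n$, invariance gives
$$g\cdot z=z\otimes g=(z\otimes Y)\circ(W^n\otimes g). \tag{2.2}$$
Hence the action of $Z(W)$ is natural in both $X$ and $Y$. It is also compatible with the identification $E_k(W\otimes X,Y)=E_{k+1}(X,Y)$.

For homogeneous $f$ of weight $n\geq1$, put $X/f=\operatorname{Cone}(f)\otimes X$. Apply the functors $\operatorname{Hom}^*(W^k\otimes-,Y)$ to the triangle defining $X/f$. With $E=E(X,Y)$, and suppressing grading shifts, we obtain an exact sequence of $Z(W)$-modules
$$0\to E_{\ge n}/Ef\to E(X/f,Y)\to\{g\in E: gf=0\}\to0 . \tag{2.3}$$

In the next two propositions, $C\subseteq Z(W)$ is a subalgebra generated by finitely many homogeneous elements, and $C_0$ is its part of weight zero. The ring $C$ is commutative and noetherian. A *finite* module means a finitely generated one.

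**Proposition 2.2.** *Let $f_1,\dots,f_l$ be a Koszul system whose members are integral over $C$. Let $\mathcal X\subseteq\mathrm D(A)$ be a triangulated subcategory stable under $W\otimes-$. Suppose that $\operatorname{Hom}^*(X,Y)$ is finite over $C_0$ for all $X\in\mathcal X$. Then $E(X,Y)$ is finite over $C$ for all $X\in\mathcal X$.*

The hypothesis on $Y$ holds if $\mathcal X=\operatorname{perf}A$ and $\dim H^*(Y)<\infty$.

*Proof.* Since $(\cdots(X/f_1)\cdots)/f_l=0$, it suffices to show the following for $f=f_i$ and $X\in\mathcal X$: if $E(X/f,Y)$ is finite over $C$, then so is $E=E(X,Y)$.

Let $n$ be the weight of $f$. By (2.3), $E_{\ge n}/Ef$ is finite over $C$. Each of $E_0,\dots,E_{n-1}$ is finite over $C_0$, so $E/Ef$ is finite over $C$. Because $n\geq1$, induction on the weight shows that homogeneous lifts of generators of $E/Ef$ generate $E$ over $C[f]$. The ring $C[f]$ is finite over $C$. ∎

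**Proposition 2.3.** *Let $Y$ be $A$ or $DA$, and suppose that $E=E(A,Y)$ is finite over $C$. Let $y_1,\dots,y_p\in R(W)$ be homogeneous of positive weight, with $y_i^2\in C$. If $E/\sum_iEy_i^2$ vanishes in large weights, then $y_1,\dots,y_p$ is a Koszul system.*

*Proof.* Put $X=\operatorname{Cone}(y_p)\otimes\cdots\otimes\operatorname{Cone}(y_1)$ and $J=\operatorname{Ann}_CE+(y_1^2,\dots,y_p^2)$. Both outer terms of (2.3) are subquotients of the module $E(-,Y)$ appearing there, and both are killed by $f^2$. Repeated use of (2.3) therefore shows that $E(X,Y)$ is finite over $C$ and is killed by a power of $J$.

The annihilator of $E/\sum Ey_i^2$ has radical $\sqrt J$. By hypothesis, $\sqrt J$ therefore contains every homogeneous element of $C$ of positive weight. These elements act nilpotently on the finite module $E(X,Y)$, so $\operatorname{Hom}^*(W^k\otimes X,Y)=0$ for large $k$.

Neither $\operatorname{Hom}^*(-,A)$ nor $\operatorname{Hom}^*(-,DA)=DH^*(-)$ vanishes on a nonzero perfect module. Hence $W^k\otimes X=0$, and so $X=0$. ∎

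In particular, if $E(A,A)$ is finite over $C$, then the generators of $C$ of positive weight form a Koszul system.

## 3. Proof of Theorem A

We prove the theorem with $\omega$ replaced by any invertible $W$ such that $W^{-1}$ is $(l,m,n)$-cyclotomic. Let $r$ be the least order of $W^{-1}$ over all pairs $(m,n)$. Put
$$V=W^n[-m],\qquad s=m/n .$$

On left perfect bimodules, the functor $\mathbf R\!\operatorname{Hom}_A(-,A)$ is exact, reverses tensor products, and sends invertible bimodules to their inverses. So $W^{-1}$ is $(l,m,n)$-cyclotomic if and only if there is a Koszul system
$$f_1,\dots,f_l\colon V\to A .$$
Fix such a system.

### Upper bounds

The following is a form of Pfeifer's estimate.

**Lemma 3.1.** *There is a finite set of perfect modules such that, for every $k\in\mathbb Z$, the left module $W^k[-\lfloor sk\rfloor]$ is an iterated extension of at most $(|k|+1)^{l-1}$ members of this set.*

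*Proof.* Put $X_0=A$ and $X_i=X_{i-1}/f_i$, so that $X_l=0$. For every $q\in\mathbb Z$ there is a triangle
$$V^{q+1}\otimes X_{i-1}\to V^q\otimes X_{i-1}\to V^q\otimes X_i\to .$$
Use it to build the first term when $q\ge0$, and the middle term when $q<0$. By descending induction on $i$ and induction on $|q|$, for $i<l$ the module $V^q\otimes X_i$ is an iterated extension of at most $(|q|+1)^{l-1-i}$ modules $X_j[-b]$ with $i\le j<l$ and $0\le b\le j-i$.

Now write $k=nq+a$ with $|a|<|n|$ and $|q|\le|k|$. Then $W^k[-\lfloor sk\rfloor]\cong W^a\otimes V^q[-\lfloor sa\rfloor]$, and $a$ takes finitely many values. ∎

Consequently, if $\dim H^*(Y)<\infty$, there is a constant $c$ such that
$$\dim\operatorname{Hom}^*(W^k,Y)=O(|k|^{l-1}),\qquad \operatorname{Hom}^j(W^k,Y)=0\ \text{ if }|j-sk|>c. \tag{3.1}$$
Taking $Y=DA$ shows that $H^*(W^k)$ lies within bounded distance of degree $-sk$. In particular, $s$ does not depend on the choice of $(l,m,n)$.

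The function $\delta_t(A,-)$ is subadditive on triangles and is multiplied by $e^{t}$ under the shift. Applying Lemma 3.1 to a system of length $r$, we get
$$\dim H^*(W^k)=O(|k|^{r-1}),\qquad\delta_t(A,W^k)=O(|k|^{r-1}e^{skt}). \tag{3.2}$$
For the same reason, (3.1) holds with $r$ in place of $l$.

### Parts (1) and (2)

We now apply Section 2 to $V$, so that each $f_i$ has weight one and degree zero. By Lemma 2.1(2), the products $f_if_j$ generate a subalgebra $C\subseteq Z(V)$. Let $C_+$ be its ideal of elements of positive weight. Since $f_i^2\in C$, Proposition 2.2 shows that $E_V(X,Y)$ is finite over $C$ whenever $X$ is perfect and $\dim H^*(Y)<\infty$.

Let $F$ be the linear span of the $f_i$. We need the following form of prime avoidance.

> $(*)$ Given finitely many primes of $C$ different from $C_+$, there is $y\in F$ such that $y^2$ lies in none of them.

Indeed, centrality of $f_jf_i$ and of $f_i^2$ gives
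$$(f_if_j)^2=f_i(f_jf_i)f_j=f_jf_i^2f_j=f_i^2f_j^2 .$$
So a prime $\mathfrak p\ne C_+$ cannot contain every $f_i^2$. Thus $\{y\in F:y^2\in\mathfrak p\}$ is a proper Zariski closed subset of $F$. Finitely many such sets do not cover $F$, because $K$ is infinite.

Let $Y$ be $A$ or $DA$, and let $\rho$ be the Krull dimension of the $C$-module $E=E_V(A,Y)$. Its components are
$$E_q=H^*(V^{-q})\ \text{ if }Y=A,\qquad E_q=DH^*(V^q)\ \text{ if }Y=DA .$$
They are all nonzero, so $\rho\ge1$. The algebra $C$ is generated in weight two. By the Hilbert–Serre theorem, $\dim E_q$ is eventually polynomial on each parity class, and the larger of the two degrees is $\rho-1$. Hence (3.2) gives $\rho\le r$.

Apply $(*)$ to the minimal primes of $E$, then to those of $E/Ey_1^2$, and so on. Each step lowers the Krull dimension. We obtain $y_1,\dots,y_p\in F$, with $p\le\rho$, such that $E/\sum Ey_i^2$ is finite-dimensional. By Proposition 2.3, $y_1,\dots,y_p\colon V\to A$ is a Koszul system. Therefore
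$$r\le p\le\rho\le r .$$
This proves (1), and shows that $\rho=r$ for both choices of $Y$.

It follows that $\dim H^*(W^k)\asymp|k|^{r-1}$ along one arithmetic progression tending to $+\infty$ and along one tending to $-\infty$. Since $W^{k\pm1}=W^k\otimes W^{\pm1}$ and $W^{\pm1}$ is left perfect, there is a constant $c'$ with
$$\dim H^*(W^{k\pm1})\le c'\dim H^*(W^k)\quad\text{for all }k.$$
So the estimate holds without restriction to these progressions.

For every perfect $X$, the long exact cohomology sequences give
$$\sum_j e^{-jt}\dim H^j(X)\le\delta_t(A,X)\sum_je^{-jt}\dim H^j(A).$$
For $X=W^k$, the left side is $\asymp|k|^{r-1}e^{skt}$. Together with (3.2), this proves (2).

### Part (3)

We may assume $r\ge2$. Let $G$ be a perfect module. In the notation of [R], we must show $\langle G\rangle_{r-1}\ne\operatorname{perf}A$.

Put $X_0=A$. Given $X_{i-1}$, use $(*)$ to choose $z_i=y_i^2$ outside all associated primes, other than $C_+$, of
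$$E_V(X_{i-1},G)\oplus E_V(A,X_{i-1}).$$
Then $z_i$ acts injectively on both modules in large weights. Put $X_i=X_{i-1}/z_i$, and let $p_i\colon X_{i-1}\to X_i$ be the canonical map.

By (2.2) and the long exact sequences of the triangle defining $X_i$, the following hold for large $q$:

* $p_i$ induces the zero map $E_q(X_i,G)\to E_q(X_{i-1},G)$;
* $p_i$ induces a surjection $E_q(A,X_{i-1})\to E_q(A,X_i)$.

We have $X_{r-1}\ne0$, since otherwise $W^{-1}$ would be $(r-1,2m,2n)$-cyclotomic. So $E_q(A,X_{r-1})\neq0$, and the second property shows that $p=p_{r-1}\cdots p_1$ is nonzero.

By the first property, for large $q$ the nonzero map $V^q\otimes p$ is a composite of $r-1$ maps that are killed by $\operatorname{Hom}^*(-,G)$. The ghost lemma [R, Lemma 4.11] says that such a composite is killed by $\operatorname{Hom}(-,Y)$ for every $Y\in\langle G\rangle_{r-1}$. Hence its target $V^q\otimes X_{r-1}$ does not lie in $\langle G\rangle_{r-1}$. ∎

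## 4. Cohomology of the trivial extension

From now on $A$ is a finite-dimensional algebra. Put
$$\Lambda=TA,\qquad U=\omega[1],\qquad S=A/\operatorname{rad}A=\Lambda/\operatorname{rad}\Lambda .$$
We regard $A$-modules as $\Lambda$-modules through the projection $\Lambda\to A$.

In this section $U$ need not be invertible. The ring $R(U)$ and the spaces $E_U(X,Y)$ are defined as before. We let $Z(U)$ be the subring of elements $z$ of even degree with $U\otimes z=z\otimes U$. It acts on $E_U(X,Y)$ by $g\mapsto z\otimes g$. For invertible $U$ this agrees with Section 2.

The decomposition and the connecting homomorphism in the next proof come from [CMRS]. We give the argument because we also need the products.

**Proposition 4.1.** *There are isomorphisms preserving degree*
$$\mathrm{HH}^*(\Lambda,A)\cong R(U),\qquad\operatorname{Ext}^*_\Lambda(X,Y)\cong E_U(X,Y)\quad(X,Y\in\operatorname{mod}A).$$
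*The projection $\Lambda\to A$ induces a ring homomorphism $\pi\colon\mathrm{HH}^{\rm ev}(\Lambda)\to R(U)$ with image $Z(U)$ and with kernel of square zero. A class $\xi\in\mathrm{HH}^{\rm ev}(\Lambda)$ acts on $\operatorname{Ext}^*_\Lambda(X,Y)$ by $g\mapsto\pi(\xi)\otimes g$.*

*Proof.* Let
$$Q=A\otimes_\Lambda\operatorname{Bar}(\Lambda)\otimes_\Lambda A=\bigoplus_{d\ge0}A\otimes_K\Lambda^{\otimes_K d}\otimes_KA,$$
where the $d$-th summand lies in degree $-d$. For an $A$-bimodule $N$, the Hochschild complex of $\Lambda$ with coefficients in $N$ is the complex of $A$-bimodule maps $Q\to N$.

Let $Q_n$ be spanned by the tensors with $n$ entries in $\omega$ and all other entries in $A$. In $\Lambda$ the ideal $\omega$ has square zero, and it annihilates the two outer copies of $A$. So $Q=\bigoplus_nQ_n$ as a complex. If $B=Q_0$ is the bar resolution of $A$, then cutting a tensor at its entries in $\omega$ gives
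$$Q_n=B\otimes_AU\otimes_AB\otimes_A\cdots\otimes_AU\otimes_AB\qquad(n\text{ copies of }U).$$
The signs in the bar differential are exactly the Koszul signs on the right. Thus the augmentations $B\to A$ identify $Q_n$ with a projective bimodule resolution of $U^n$, and
$$\mathrm{HH}^d(\Lambda,N)=\bigoplus_{n=0}^d\operatorname{Hom}^d_{A^e}(U^n,N).$$
Taking $N=A$ and $N=\operatorname{Hom}_K(X,Y)$ gives the two isomorphisms.

Cup products are induced by the deconcatenation map $Q\to Q\otimes_AQ$. Its component $Q_{n+k}\to Q_n\otimes_AQ_k$ applies the deconcatenation $B\to B\otimes_AB$ to the $(n+1)$-st copy of $B$. The latter map lifts the identity of $A$. So this component represents the canonical isomorphism $U^{n+k}\cong U^n\otimes U^k$. Cup products therefore correspond to tensor products of morphisms, with no sign when one factor has even degree.

The action of $\mathrm{HH}^*(\Lambda)$ on $\operatorname{Ext}^*_\Lambda(X,Y)$ is the cup product, and $\omega$ annihilates $\operatorname{Hom}_K(X,Y)$. This proves that $\pi$ is a ring homomorphism and gives the formula for the action.

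Finally, consider the long exact sequence of $0\to\omega\to\Lambda\to A\to0$. The kernel of $\pi$ is represented by cocycles with values in $\omega$, so it has square zero. The image of $\pi$ is the kernel of the connecting map in even degrees.

Let $e\colon\Lambda\to\omega$ be the projection. It is a $1$-cocycle representing the identity $U\to\omega[1]$. Let $c$ be an $A$-valued cocycle of even degree $d$, representing $f\in R(U)$. Viewed as a $\Lambda$-valued cochain, $c$ has coboundary
$$(\lambda_0,\dots,\lambda_d)\mapsto e(\lambda_0)\,c(\lambda_1,\dots,\lambda_d)-c(\lambda_0,\dots,\lambda_{d-1})\,e(\lambda_d).$$
This is $e\smile c-c\smile e$, which represents $U\otimes f-f\otimes U$. Hence the image of $\pi$ is $Z(U)$. ∎

The next fact is known; see for instance [Ar, Theorem 3.1]. We include a short proof.

**Lemma 4.2.** *The weight zero part of $Z(U)$ is all of $\mathrm{HH}^{\rm ev}(A)$.*

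*Proof.* There is a natural isomorphism $\operatorname{Hom}_{A^e}(X,\omega)\cong D\,\mathrm{HH}_0(A,X)$. By the Yoneda lemma, a morphism into $\omega$ is therefore determined by the map it induces on Hochschild homology.

Let $P$ be a projective bimodule resolution of $\omega$. For a complex of bimodules $Y$, both $\mathrm{HH}_*(A,\omega\otimes Y)$ and $\mathrm{HH}_*(A,Y\otimes\omega)$ are computed by $P\otimes_{A^e}Y$, naturally in $Y$. When $Y$ is an even shift of $A$, the resulting identification is the identity of the shifted $\mathrm{HH}_*(A,\omega)$. Naturality for $f\colon A[-d]\to A$, with $d$ even, now gives $\omega\otimes f=f\otimes\omega$. Since $d$ is even, also $U\otimes f=f\otimes U$. ∎

## 5. Proofs of Theorems B, C and D

### Proof of Theorem B

Let $A$ be $(r,m,n)$-Serre cyclotomic and put $s=m/n$. For $k\geq0$, the cohomology of $\omega^k$ lies in nonpositive degrees, and also within bounded distance of $-sk$. So $s\ge0$.

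Put $e_k=\dim\operatorname{Hom}_A^*(\omega^k,S)$. Representing $\omega^k$ by a minimal complex of projective left modules shows $\dim H^*(\omega^k)\le e_k\dim A$. By Theorem A and (3.1), we get $e_k\asymp k^{r-1}$.

By Proposition 4.1,
$$b_d:=\dim\operatorname{Ext}^d_\Lambda(A,S)=\sum_{k\ge0}\dim\operatorname{Hom}_A^{d-k}(\omega^k,S).$$
By (3.1), only those $k$ with $|d-(s+1)k|\le c$ contribute. Therefore
$$b_d=O(d^{r-1}),\qquad \sum_{d\le N}b_d\ \ge\sum_{0\le k\le(N-c)/(s+1)}e_k\asymp N^r .$$
The number $b_d$ is comparable to the dimension of the $d$-th term of the minimal projective $\Lambda$-resolution of $A$. Hence $\operatorname{cx}_\Lambda A=r$.

The weight zero part of $\operatorname{Ext}^*_\Lambda(S,S)$ is $\operatorname{Ext}^*_A(S,S)$. So $\operatorname{gl.cx}A\le\operatorname{gl.cx}\Lambda$, and the lower bound follows.

For the upper bound, assume $\gamma=\operatorname{gl.cx}A<\infty$, and let $P_\bullet$ be the minimal projective $A$-resolution of $S$. The spectral sequence $\operatorname{Ext}^q_\Lambda(P_p,S)\Rightarrow\operatorname{Ext}_\Lambda^{p+q}(S,S)$ gives
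$$\dim\operatorname{Ext}^d_\Lambda(S,S)\le\sum_{p+q=d}b_q\dim P_p=O(d^{r+\gamma-1}).$$
When $\gamma=0$, the last estimate uses that only finitely many $P_p$ are nonzero.

If $A$ has finite global dimension, then $\gamma=0$, so $\operatorname{gl.cx}\Lambda=r$. The Rouquier dimension of $\operatorname{perf}A=\mathrm D^b(\operatorname{mod}A)$ is then at most $\operatorname{gl.dim}A$ [R, Proposition 7.4]. The remaining assertions follow from Theorem A. ∎

### Proof of Theorem C

We use the following standard facts about a finite-dimensional algebra $\Gamma$; see [EHSST] and [So, Section 5].

* $\Gamma$ satisfies (Fg) if and only if the Ext algebra of $\Gamma/\operatorname{rad}\Gamma$ is finite over some finitely generated graded subalgebra $H\subseteq\mathrm{HH}^{\rm ev}(\Gamma)$.
* In that case $\operatorname{Hom}^*(X,Y)$ is finite over $H$ for all $X,Y\in\mathrm D^b(\operatorname{mod}\Gamma)$, and $\Gamma$ is Iwanaga–Gorenstein. In particular $D\Gamma$ is an invertible bimodule [Hap].

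Note also that $\omega$ and $U$ have the same Koszul systems, after reindexing the shifts.

Suppose that $\Lambda$ satisfies (Fg), and choose $H\subseteq\mathrm{HH}^{\rm ev}(\Lambda)$ as above. Let $C\subseteq Z(U)$ be generated by the homogeneous components of the images under $\pi$ of finitely many generators of $H$. By Proposition 4.1, both $E_U(S,S)$ and $E_U(A,A)$ are finite over $C$.

Taking weight zero, $\operatorname{Ext}^*_A(S,S)$ is finite over the finitely generated algebra $C_0\subseteq\mathrm{HH}^{\rm ev}(A)$. So $A$ satisfies (Fg), and $U$ is invertible. By Proposition 2.3, the generators of $C$ of positive weight form a Koszul system.

Conversely, suppose that $A$ satisfies (Fg), with subalgebra $H\subseteq\mathrm{HH}^{\rm ev}(A)$, and that $U$ has a Koszul system. By Lemmas 2.1(3) and 4.2, there is a subalgebra $C\subseteq Z(U)$, generated by finitely many homogeneous elements, which contains $H$ and over which the members of the Koszul system are integral.

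Apply Proposition 2.2 with $\mathcal X=\mathrm D^b(\operatorname{mod}A)$ and $Y=S$. It shows that $E_U(S,S)=\operatorname{Ext}^*_\Lambda(S,S)$ is finite over $C$. By Proposition 4.1, the generators of $C$ lift to homogeneous elements of $\mathrm{HH}^{\rm ev}(\Lambda)$ that act in the same way. Hence $\Lambda$ satisfies (Fg). ∎

### Proof of Theorem D(1)

Assume (a). There is a Koszul system of morphisms $\omega^n[-m]\to A$ with $n>0$. So (b) follows from Theorems C and A(2).

Assume (b). By Theorem C, $A$ satisfies (Fg) and $\omega$ has a Koszul system. By Lemma 2.1(3) and Proposition 2.2, the module $E=E_\omega(A,A)$ is finite over an algebra generated by homogeneous elements $z_1,\dots,z_p\in Z(\omega)$ of positive weight.

Suppose that $z=z_i$ has weight $a$ and degree $b$, and does not act nilpotently on $E$. By (2.2), each power $z^q$ is nonzero as a morphism of left modules. So $\operatorname{Hom}^{bq}_A(\omega^{aq},A)\ne0$ for all $q\ge1$. For perfect $X$, long exact sequences give
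$$\sum_je^{jt}\dim\operatorname{Hom}^j_A(X,A)\le\delta_t(A,X)\dim A .$$
Taking $X=\omega^{aq}$ and letting $q\to\infty$ yields $st=h_t(\nu)\ge(b/a)t$ for all real $t$. Hence $b=sa$.

Discard those $z_i$ that act nilpotently. The module $E$ is still finite over the algebra generated by the others. At least one $z_i$ remains, since $E$ is infinite-dimensional. Replace the remaining ones by powers having a common weight $n>0$, and hence a common degree $m=sn$. This again preserves finiteness of $E$. By Proposition 2.3, these elements form a Koszul system of morphisms $\omega^n[-m]\to A$. This proves (a). ∎

### Proof of Theorem D(2)

The ring $Z(U)$ is commutative, and $\ker\pi$ has square zero. After squaring classes of odd degree, it therefore suffices to show that every homogeneous $z\in Z(U)$ of positive degree is nilpotent.

The algebra $A^e$ has finite global dimension. So $\mathrm{HH}^*(A)$ is finite-dimensional, which settles weight zero. If $z$ has weight $a>0$, regard it as a morphism $\omega^a\to A[b]$.

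Put $s=m/n$. The cohomology of $\omega^k$ lies within bounded distance of degree $-sk$. As $A^e$ has finite global dimension, $\operatorname{Hom}^j_{A^e}(\omega^k,A)$ vanishes once $|j-sk|$ exceeds a fixed constant. Thus $z$ is nilpotent if $b\ne sa$.

Suppose that $b=sa$. Put $V=\omega^n[-m]$, and let $f_1,\dots,f_l\colon V\to A$ be a Koszul system. Since $n<0$, the power $z^{2|n|}$ is a morphism $V^{-2a}\to A$. Let
$$h\colon A\to V^{2a}$$
be its dual. The dual of a nonzero morphism between invertible bimodules is nonzero, so it suffices to show that some tensor power of $h$ vanishes.

Put $g_i=f_i^{2a}\colon V^{2a}\to A$. By Proposition 2.2, $E_V(A,A)$ is finite over $K[f_1^2,\dots,f_l^2]$. By Proposition 2.3, the sequence $g_1^N,\dots,g_l^N$ is therefore a Koszul system for every $N\ge1$.

The endomorphism ring of any invertible bimodule is isomorphic to the centre of $A$, which is local because $A$ is connected. If some $h\circ g_i$ were invertible, then $h$ would be a split epimorphism from the indecomposable bimodule $A$ onto a nonzero object. It would then be an isomorphism, and $A$ would be fractionally Calabi–Yau. So every $h\circ g_i$ is nilpotent.

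Take $N=\dim A$. The endomorphism
$$h^{\otimes N}\circ g_i^{\otimes N}=(h\circ g_i)^{\otimes N}$$
of $V^{2aN}$ is a product of $N$ nilpotent elements in a local algebra of dimension at most $N$. Hence it is zero. So for each $i$, the morphism $h^{\otimes N}$ factors through $\operatorname{Cone}(g_i^N)$. Tensoring these factorizations shows that $h^{\otimes Nl}$ factors through
$$\operatorname{Cone}(g_l^N)\otimes\cdots\otimes\operatorname{Cone}(g_1^N)=0 .$$
This proves the nilpotence assertion.

If $\Lambda$ satisfied (Fg), then $\operatorname{Ext}^*_\Lambda(S,S)$ would now be finite-dimensional, contrary to Theorem B. By part (1), $A$ is not of Fano type. ∎

## 6. Examples and sharpness

Recall that a divisor is *semiample* if some positive multiple of it is base point free. We write $\kappa$ for the Iitaka dimension.

**Corollary 6.1.** *Let $X$ be a smooth connected projective variety of dimension $d$ with a tilting bundle $T$, and let $A=\operatorname{End}(T)^{\rm op}$.*

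1. *$A$ is Serre cyclotomic if and only if $K_X$ or $-K_X$ is semiample.*
2. *$TA$ satisfies (Fg) if and only if $-K_X$ is semiample. In that case $\operatorname{gl.cx}TA=\kappa(X,-K_X)+1$.*

*Proof.* The tilting equivalence $\mathrm D^b(\operatorname{mod}A^e)\simeq\mathrm D^b(X\times X)$ takes $\otimes$ to convolution of kernels. It takes $A$ to $\Delta_*\mathcal O_X$ and $\omega$ to $\Delta_*\mathcal O(K_X)[d]$. Moreover $h_t(\nu)=dt$ by [DHKK].

So $A$ can be $(l,m,n)$-Serre cyclotomic only for $m=nd$. In that case the morphisms $\omega^n[-m]\to A$ are the sections of $\mathcal O(-nK_X)$. The tensor product of their cones is $\Delta_*$ of their Koszul complex, which is exact precisely when the sections have no common zero. This proves (1), and Theorem D(1) gives the equivalence in (2).

For a base point free line bundle, the least number of sections without a common zero is its Iitaka dimension plus one. Theorem B now gives the complexity. ∎

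**The upper bounds are attained.** The Beilinson algebra of $\mathbb P^d$ has global dimension $d$ and order $d+1$. If $A$ is symmetric, then $\operatorname{ord}A=1$ and $TA\cong A\otimes_KK[x]/(x^2)$, so $\operatorname{gl.cx}TA=1+\operatorname{gl.cx}A$.

**Both signs occur.** Let $A$ be a canonical algebra, and let $p$ be the least common multiple of its weights. By [P], $A$ is $(2,p,p)$-Serre cyclotomic in domestic type and $(2,-p,-p)$-Serre cyclotomic in wild type. In neither case is it fractionally Calabi–Yau, because the dualizing sheaf of the weighted projective line has nonzero degree. So $TA$ has complexity exactly $2$ in both cases. It satisfies (Fg) in domestic type. In wild type, all its Hochschild classes of positive degree are nilpotent.

**Finite complexity cannot replace (Fg) in Theorem D(1).** Let $A$ come from a tilting bundle on a Hirzebruch surface $\mathbb F_e$ with $e\ge3$. The divisor $K_X$ is negative on a fibre, and $-K_X$ is negative on the negative section. So $A$ is not Serre cyclotomic. However, $h_t(\nu)=2t$. Also, $\operatorname{Hom}^*(\omega^k,S)$ is the cohomology of a fixed bounded complex of coherent sheaves twisted by $-kK_X$ and shifted by $-2k$. It has dimension $O(k^2)$ and lies within bounded distance of degree $2k$. The computation in the proof of Theorem B gives $\operatorname{gl.cx}TA\le3$.

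**The entropy condition in Theorem D(1) is needed.** Let $A$ be the path algebra of the acyclic triangle modulo its path of length two. Then $TA$ is the Brauer graph algebra of a triangle, which satisfies (Fg) by [ES]. But $A$ is a gentle algebra of finite global dimension that is not derived equivalent to a hereditary algebra of type $\mathbb A$ or $\tilde{\mathbb A}$. So $h_t(\nu)$ is not linear, by [CES, Theorem 3].
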